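\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\fn}{\mathfrak{n}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\spn}{span}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{Realization of unitary matrices and of elements of compact Lie groups
by the least number of alternating pulses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how many pulses are needed to produce every element of a compact
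Lie group $G$ by switching between two fixed one-parameter subgroups. At
least $\dim G$ are necessary, and we prove two results showing that this
bound is attained. The first concerns two independent $N\times N$ Hamiltonians
from the Gaussian unitary ensemble. With probability tending to one, every
unitary matrix is, up to a phase, an exact product of $N^2-1$ pulses. For $N$
even, $N^2$ pulses also give the phase, so the control equation of Harel and
Akulin is solvable for all targets. The second states that every compact
simple group of rank at least $19$ has Euler angles with only two axes: for a
set of pairs of positive measure, every noncentral element is a product of
$\dim G$ alternating factors. Each pulse is first replaced by a free point of
the torus in which it is dense. We then return to true pulses by the implicit
function theorem, as Buono and LeBlanc did for delay equations. The main step
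is the construction of a nondegenerate base point over a prescribed target.
\end{abstract}

\section{Introduction and Background}

Products of exponentials of two fixed matrices describe rotations about two
axes~\cite{Low}, the bang-bang control of atoms~\cite{HA,BCH} and the
alternating circuits of quantum computing~\cite{FGG,KLM}. In the quantum
setting, two Hermitian $N\times N$ matrices $A$ and $B$ are switched on in
turn, and only the durations of the pulses can be chosen. To realize a unitary
matrix $U$ one has to solve
\begin{equation}\label{eq:pulses}
e^{-i\tau_1A}\,e^{-i\tau_2B}\,e^{-i\tau_3A}\cdots=U
\qquad(m\mbox{ factors}).
\end{equation}
For almost every pair $(A,B)$, some finite $m$ serves for all
$U$~\cite{Lloyd,Weaver,DA}. Comparing dimensions gives $m\ge N^2$, or
$m\ge N^2-1$ if the global phase is ignored. The question is whether this
number of pulses is enough.

Equation~(\ref{eq:pulses}) with $m=N^2$ is the control problem of Harel and
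Akulin~\cite{HA}; see~\cite{Brion,BCH} for its statement with an arbitrary
target. Their numerical method starts near the identity and continues until
the iteration fails. It then repeats the whole sequence of pulses, and no bound
is given on the number of repetitions. Lloyd and Maity~\cite{LM} obtain
$O(N^2/\epsilon)$ pulses in a similar way, where $\epsilon$ is the radius of a
reachable ball and depends on $A$ and $B$. Kiani, Lloyd and Maity~\cite{KLM}
drew $A$ and $B$ from the Gaussian unitary ensemble (GUE) and found numerically
that $N^2$ pulses reach all the random targets they tried. What is known
rigorously at this length is local. By Krener's argument~\cite{Krener}, the
products of $N^2$ pulses of a generating pair contain an open set; see
also~\cite{SMS} for recent results on submersion points of related products.

Our first result, Theorem~\ref{thm:gue}, answers the question for random
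Hamiltonians of large size. If $A$ and $B$ are independent GUE matrices then,
outside an event whose probability decays faster than any power of $N$, {\em
every} $U$ is realized exactly, up to a phase, by $N^2-1$ pulses. With the
phase included, $N^2$ pulses suffice, except that we use one more for scalar
matrices when $N$ is odd. The exceptional event cannot be removed: it has
positive probability for each $N\ge2$ (Example~\ref{ex:obstructions}).

This question belongs to the older subject of uniform finite generation. The
{\em order of generation} of a Lie group $G$ with respect to two one-parameter
subgroups is the least $m$ such that each element of $G$ is a product of at
most $m$ of their elements. Lowenthal~\cite{Low} computed it for $SO(3)$,
where it equals the dimension only for the orthogonal axes of Euler. Other
groups of small dimension are treated in~\cite{KL}, upper bounds for $SO(n)$
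are given in~\cite{CSL,SL}, and finiteness for compact groups is proved
in~\cite{DA}. Euler parametrizations with $\dim G$ angles exist for all compact
groups~\cite{CDS}, but they use many different axes.

Our second result, Theorem~\ref{thm:simple}, shows that two axes are enough in
every compact simple group of rank at least $19$. There is an open set of pairs
of generators, almost all of which realize each noncentral element with
$\dim G$ factors. The order of generation is then exactly $\dim G$ if $\dim G$
is even or the centre is trivial. We know of no earlier proof that a pair
attains the bound in any simple group of large rank.

The key idea comes from Buono and LeBlanc~\cite{BL}, who realize $n$ rationally
independent frequencies by a scalar delay equation with $n$ delays, and who
credit an earlier use of dense curves to~\cite{CL}. They replace each delay by
a free point of an $n$-torus and solve the enlarged problem at a point where a
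certain determinant is nonzero. The implicit function theorem and the density
of the linear flow then give an exact solution of the original problem. Here a
pulse plays the role of a delay, since $e^{-i\tau A}$ is dense in a maximal
torus.

In~\cite{BL} one explicit base point is sufficient. We need a base point over
each target, and the determinant does vanish identically over some targets. We
build the base point by inserting two factors at a time into a short product
of torus elements. The result is a deterministic criterion,
Theorem~\ref{thm:main}, from which both applications follow.

Section~\ref{sec:real} contains the passage from tori to pulses, an openness
theorem and the statement of the criterion. In Section~\ref{sec:appl} we verify
the criterion for random Hamiltonians and for simple groups.
Section~\ref{sec:proof} is devoted to its proof. The last section lists the
cases which remain open.

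\section{Realization theorems}\label{sec:real}

Throughout, $G$ is a compact connected nonabelian Lie group of dimension $d$
and rank $r$, viewed as a group of unitary matrices. Its Lie algebra $\fg$ has
centre $\fz$ and carries an invariant inner product. A maximal torus with Lie
algebra $\ft$ has $d-r$ roots $\alpha\in\ft^*$. For $H\in\ft$, the map $\ad H$
acts by $i\alpha(H)$ on the one-dimensional root space
$\fg_\alpha\subset\fg_\C$. An element of $\fg$ is {\em regular} if its
centralizer has dimension $r$. We refer to~\cite{BtD} for these facts.

Fix $X,Y\in\fg$. Put $X_j=X$ for $j$ odd and $X_j=Y$ for $j$ even, and let
\[
E_m(\tau)=e^{\tau_1X_1}e^{\tau_2X_2}\cdots e^{\tau_mX_m},\qquad \tau\in\R^m .
\]
A solution of $E_m(\tau)=g$ is {\em positive} if all $\tau_j>0$, and {\em
nondegenerate} if $DE_m(\tau)$ has rank $d$. Products of fewer than $d$ factors
form a null set, so the order of generation is at least $d$.

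Let $T_X$ and $T_Y$ be the closures of the two one-parameter subgroups. They
are tori, with Lie algebras $\ft_X$ and $\ft_Y$, and we define $T_j$ and
$\ft_j$ by the parity of $j$ as above. A {\em word} of length $m$ is a point
$s=(s_1,\ldots,s_m)$ of $T_1\times\cdots\times T_m$, and the $s_j$ are its {\em
letters}. We set
\begin{gather*}
P(s)=s_1\cdots s_m,\qquad p_j=s_1\cdots s_{j-1},\\
v_j=\Ad(p_j)X_j,\qquad \fc_j=\Ad(p_j)\ft_j,\qquad
V(s)=\spn\{v_1,\ldots,v_m\}.
\end{gather*}
In the definitions of $v_j$ and $\fc_j$ one may replace $p_j$ by $p_{j+1}$. In
particular,
\begin{equation}\label{eq:ends}
v_1=X,\qquad v_m=\Ad(P(s))X_m .
\end{equation}
Changing $s_j$ to $e^{H}s_j$ with $H\in\ft_j$ multiplies $P(s)$ on the left by
$\exp(\Ad(p_j)H)$. Hence $P$ is a submersion at $s$ if and only if
$\fc_1+\cdots+\fc_m=\fg$. We then call $s$ {\em submersive}. This property
depends only on the two tori.

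The following is the argument of~\cite{BL} in our setting.

\begin{theorem}\label{thm:lift}
Let $s$ be a word of length $m$ with $P(s)=g$ and $V(s)=\fg$. Then
$E_m(\tau)=g$ has a positive nondegenerate solution.
\end{theorem}

\begin{proof}
For a word $s'$ of length $m$ and $\sigma\in\R^m$, let
\[
F(s',\sigma)=s_1'e^{\sigma_1X_1}\cdots s_m'e^{\sigma_mX_m}.
\]
We have $F(s,0)=g$ and $\partial_{\sigma_j}F(s,0)=v_jg$, so $D_\sigma F(s,0)$
has rank $d$. The implicit function theorem gives a neighborhood ${\cal N}$ of
$s$ and a smooth map $\sigma:{\cal N}\to(-1,1)^m$ such that
$F(s',\sigma(s'))=g$ and $D_\sigma F(s',\sigma(s'))$ has rank $d$ on ${\cal N}$.
By Kronecker's theorem, $\{e^{\theta X_j}:\theta>1\}$ is dense in $T_j$. We can
therefore choose $\theta_1,\ldots,\theta_m>1$ with
$s'=(e^{\theta_1X_1},\ldots,e^{\theta_mX_m})\in{\cal N}$. Since
$F(s',\sigma)=E_m(\theta+\sigma)$, the required solution is
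$\tau=\theta+\sigma(s')$.
\end{proof}

Nondegenerate solutions persist when the generators are perturbed, even if the
perturbation makes them resonant.

\begin{theorem}\label{thm:open}
Suppose that $E_m(\tau)=g$ has a positive nondegenerate solution for every
$g\in G$. Then there are $\tau_*>0$ and a neighborhood of $(X,Y)$ in
$\fg\times\fg$ such that, for each pair in this neighborhood, $E_m$ maps
$(0,\tau_*)^m$ onto $G$.
\end{theorem}

\begin{proof}
For each $g$, the implicit function theorem gives bounded positive solutions
for all $(X',Y',g')$ in a product neighborhood of $(X,Y,g)$. Finitely many of
these neighborhoods cover $\{(X,Y)\}\times G$.
\end{proof}

\subsection{Example: two obstructions}

We want to apply Theorem~\ref{thm:lift} with $m=d$. The next example shows that
this requires a hypothesis on the pair and another on the target.

\begin{example}\label{ex:obstructions}
(a) Let $X$ and $Y$ be regular, with centralizers $T$ and $aTa^{-1}$, where
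$\|a-I\|<\varepsilon$ in operator norm. Such pairs fill a nonempty open subset
of $\fg\times\fg$. Each pulse is within $2\varepsilon$ of $T$, so a product of
$m$ pulses is within $2m\varepsilon$ of $T$. Thus, for every $m$, the order of
generation exceeds $m$ on a nonempty open set of pairs.

(b) Let $d$ be odd and $g\in T_X$. By~(\ref{eq:ends}), every word of length $d$
with product $g$ has $v_1=v_d$. So $E_d(\tau)=g$ has no nondegenerate solution.
\end{example}

To measure the first obstruction, we define the {\em covering number}
$w(T,T')$ of two maximal tori. It is the least $m$ such that both alternating
products $TT'T\cdots$ and $T'TT'\cdots$ with $m$ factors are equal to $G$, and
it is infinite if there is no such $m$. It is at least $2$.

\begin{lemma}\label{lem:start}
Let two maximal tori have covering number $w<\infty$. Then there are submersive
words of length $w$. For any such word $a$ and any $g\in G$, there is a
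submersive word of length $2w-1$ with product $g$ which begins with
$a_1,\ldots,a_{w-1}$.
\end{lemma}

\begin{proof}
The first assertion follows from Sard's theorem. Choose a word $b$ of length
$w$ with $P(b)=g^{-1}P(a)$. The word
\[
(a_1,\ldots,a_{w-1},\,a_wb_w^{-1},\,b_{w-1}^{-1},\ldots,b_1^{-1})
\]
has product $g$, and its spaces $\fc_1,\ldots,\fc_w$ are those of $a$.
\end{proof}

\noindent{\bf Definition}: The pair $(X,Y)$ is {\em admissible} if
\begin{enumerate}
\item[(A1)] $T_X$ and $T_Y$ are maximal tori;
\item[(A2)] $Y$ has a nonzero component in every root space of $T_X$, and $X$
has a nonzero component in every root space of $T_Y$;
\item[(A3)] $aX+bY$ is regular for all $(a,b)\in\R^2\setminus\{0\}$;
\item[(A4)] no nonzero element of $\fz$ is orthogonal to both $X$ and $Y$.
\end{enumerate}

Take $G=U(N)$, $X=-iA$ and $Y=-iB$. Then (A1) says that each of $A$ and $B$ has
rationally independent eigenvalues. Condition (A2) says that neither has a
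vanishing off-diagonal entry in the eigenbasis of the other. Condition (A3)
says that $aA+bB$ has simple spectrum, and (A4) that one of the traces is
nonzero.

We also need a constant which depends only on $G$. Let $\nu$ be the least
integer such that, in some basis of $\ft^*$, each coordinate is nonzero for at
most $\nu$ roots. For $U(N)$ the standard basis gives $\nu\le2(N-1)$. The same
bound holds for $SU(N)$ and $PU(N)$, with the basis $\epsilon_k-\epsilon_N$,
$k<N$, where the $\epsilon_k$ are the diagonal coordinates.

Our criterion is the following. Its proof is given in
Section~\ref{sec:proof}.

\begin{theorem}\label{thm:main}
Let $(X,Y)$ be admissible, and suppose that $w=w(T_X,T_Y)$ satisfies
\begin{equation}\label{eq:cond}
4w+3r+4\nu\le d .
\end{equation}
Then $E_d(\tau)=g$ has a positive nondegenerate solution for every $g\in G$
such that $X$ and $\Ad(g)X_d$ are linearly independent.
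\end{theorem}

By~(\ref{eq:ends}), the condition on $g$ is also necessary for a nondegenerate
solution. For $U(N)$ and $PU(N)$, inequality~(\ref{eq:cond}) holds as soon as
\begin{equation}\label{eq:condU}
4w+11N\le N^2 .
\end{equation}
Each torus has dimension about $N$, so a rough estimate of $w$ will be
sufficient.

\section{Unitary groups and simple groups}\label{sec:appl}

We first show that, apart from~(\ref{eq:cond}), the hypotheses on the pair hold
almost everywhere. Note that~(\ref{eq:cond}) implies $3r<d$, and hence $r\ge2$.

\begin{proposition}\label{prop:generic}
Suppose that $\dim\fz\le2$ and $3r<d$. Almost every pair $(X,Y)$ is admissible
and has the following properties.
\begin{enumerate}
\item[(B1)] $X$ is not conjugate to a multiple of $Y$.
\item[(B2)] If $X$ and $Y$ are both eigenvectors of $\Ad(g)$, then $g$ is
central.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $T$ be a maximal torus. The elements of $\ft$ whose one-parameter subgroup
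is not dense in $T$ lie in countably many hyperplanes $\Pi$. Their conjugates
are the images of the manifolds $G/T\times\Pi$, of dimension $d-1$. This gives
(A1). For a fixed regular $X$, the root components of $Y$ are nonzero outside
finitely many proper subspaces, which gives (A2). Property (A4) is generic
because $\dim\fz\le2$.

For (A3) we use the no-crossing argument of~\cite{vNW}. A nonregular element is
conjugate to an element of some $\ker\alpha$. The centralizer $H_\alpha$ of
$\ker\alpha$ has dimension $r+2$, so the nonregular elements lie in the images
of the manifolds $G/H_\alpha\times\ker\alpha$, of dimension $d-3$. A pair
violating (A3) has the form
$(\cos\theta\,X'-\sin\theta\,Y',\ \sin\theta\,X'+\cos\theta\,Y')$ with $X'$
nonregular. Such pairs are parametrized by manifolds of dimension $2d-2$.

For a fixed regular $Y$, the conjugates of its multiples depend on
$d-r+1<d$ parameters. This gives (B1).

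For (B2) we may assume (A1), (A2) and $\langle X,Y\rangle\ne0$. Since $\Ad(g)$
is orthogonal, the two eigenvalues are then both $1$ or both $-1$. In the first
case $g\in T_X$, and (A2) shows that $\Ad(g)$ is trivial on every root space.
Hence $g$ is central. To exclude the second case, fix $X$ with $T_X$ maximal.
The elements $g$ with $\Ad(g)X=-X$, if there are any, form a coset of $T_X$.
Each of them acts as $-I$ on $\ft_X$, exchanges $\fg_\alpha$ with
$\fg_{-\alpha}$, and so acts as a reflection on each real root plane. Its
$(-1)$-eigenspace thus has dimension $(d+r)/2$. These eigenspaces form a vector
bundle over the coset, of total dimension $(d+3r)/2<d$. Almost every $Y$ lies
in none of them.
\end{proof}

\begin{corollary}\label{cor:generic}
Suppose that $\dim\fz\le2$. For almost every pair satisfying~(\ref{eq:cond}),
the following holds.
\begin{enumerate}[(i)]
\item If $d$ is even, $E_d(\tau)=g$ has a positive nondegenerate solution for
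every $g\in G$.
\item If $d$ is odd, every noncentral element is a product of $d$ alternating
factors with positive times, beginning with $X$ or with $Y$. Moreover,
$E_{d+1}(\tau)=g$ has a positive nondegenerate solution for every $g\in G$.
\end{enumerate}
In particular, the order of generation is $d$ if $d$ is even or $G$ has trivial
centre.
\end{corollary}

\begin{proof}
Part (i) follows from Theorem~\ref{thm:main} and (B1). If $d$ is odd and $g$ is
not central, (B2) shows that the theorem applies to $(X,Y)$ or to $(Y,X)$.
Finally, $[X,Y]\ne0$ by (A2). So for any $g$ there is $\theta>0$ with
$\Ad(ge^{-\theta Y})X\ne\pm X$. We apply the theorem to $ge^{-\theta Y}$ and put
$\tau_{d+1}=\theta$.
\end{proof}

It remains to estimate covering numbers.

\subsection{Random Hamiltonians}

Let $T$ be the diagonal torus of $U(N)$. For $x\in\C^N$, write $|x|$ for the
vector of the moduli of its entries. For a unit vector $u$, let ${\cal R}(u)$
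be the group of unitary matrices which are the identity on $u^\perp$.

\begin{lemma}\label{lem:triangle}
Let $u,x,x'$ be unit vectors. Suppose that for some $\kappa\ge0$,
\[
\bigl||x_j|-|x_j'|\bigr|\le\kappa|u_j|\le|x_j|+|x_j'|,\qquad j=1,\ldots,N .
\]
Then an element of $T\,{\cal R}(u)\,T$ maps $x$ to $x'$.
\end{lemma}

\begin{proof}
For each $j$ there is a possibly degenerate triangle with sides $|x_j|$,
$|x'_j|$ and $\kappa|u_j|$. Hence there are $z\in Tx$ and $z'\in Tx'$ with
$z'-z=\kappa u$. These vectors have equal norms and equal projections on
$u^\perp$, so $z'\in{\cal R}(u)z$.
\end{proof}

\begin{lemma}\label{lem:cover}
Let $W\in U(N)$ and $a^k=|We_k|$. Let $q\le N$ and $n$ be positive integers
such that
\begin{equation}\label{eq:flat}
\langle a^1,a^k\rangle\ge\tfrac12\quad(k\le q),\qquad\quad
\max_{k\le q}a_j^k\ge 2^q/n\quad(j\le N).
\end{equation}
Then $w(T,WTW^*)\le12\,qnN$.
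\end{lemma}

\begin{proof}
Put $T'=WTW^*$, which contains every ${\cal R}(We_k)$. We say that a matrix has
cost at most $c$ if it lies in $T(T'T)^c$. Cost is subadditive and is preserved
by inversion.

We first reach a vector with no small entry. Let $f^1=a^1$, and for
$2\le k\le q$ let
\[
\kappa_k=\langle f^{k-1},a^k\rangle,\qquad
f^k=\bigl|f^{k-1}+e^{2\pi i/3}\kappa_ka^k\bigr| .
\]
Inductively, $\|f^k\|^2=1+\kappa_k^2-\kappa_k^2=1$. For $b,b'\ge0$ we have
$b^2-bb'+b'^2\ge\frac14\max(b,b')^2$, so
$f^k_j\ge\frac12\max(f_j^{k-1},\kappa_ka^k_j)$. It follows that
$f^{k-1}\ge2^{2-k}a^1$ entrywise, that $\kappa_k\ge2^{1-k}$, and that
$f^q\ge2^{-q}a^k$ for all $k\le q$. Thus all entries of $f=f^q$ are at least
$1/n$. By Lemma~\ref{lem:triangle} with $u=We_k$, a matrix of cost at most one
maps $f^{k-1}$ to $f^k$. So a matrix of cost at most $q-1$ maps $We_1$ to $f$.
By conjugation, the elements of ${\cal R}(f)$ have cost at most $2q-1$.

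Now let $x$ be any unit vector. Consider the unit vectors with entries
\[
\bigl(\cos^2\theta\,|x_j|^2+\sin^2\theta\,f_j^2\bigr)^{1/2},\qquad
\theta=\frac{l\pi}{2n},\quad l=0,\ldots,n .
\]
The first is $|x|$ and the last is $f$. Let $\theta<\theta'$ be consecutive
angles and let $\rho,\rho'$ be the corresponding $j$th entries. With
$\kappa=\sin\theta+\sin\theta'$ we have
\begin{gather*}
\rho+\rho'\ge\max\bigl(\kappa f_j,\ (\cos\theta+\cos\theta')|x_j|\bigr),\\
\rho'^2-\rho^2=(\sin^2\theta'-\sin^2\theta)(f_j^2-|x_j|^2).
\end{gather*}
If $|x_j|\le f_j$, division gives
$|\rho-\rho'|\le(\sin\theta'-\sin\theta)f_j\le\kappa f_j$. Otherwise it gives
\[
|\rho-\rho'|\le\cos\theta-\cos\theta'=\kappa\tan\frac{\pi}{4n}
\le\frac{\kappa}{n}\le\kappa f_j .
\]
Lemma~\ref{lem:triangle} with $u=f$ therefore applies to each of the $n$ steps.
A matrix of cost at most $n(2q-1)$ maps $f$ to $x$, and so the elements of
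${\cal R}(x)$ have cost at most $(2n+1)(2q-1)$.

By the spectral theorem, every unitary matrix is a product of $N$ elements of
groups ${\cal R}(x)$. Its cost is at most $c=6qnN-1$, and $w\le2c+2$.
\end{proof}

\begin{theorem}\label{thm:gue}
Let $A$ and $B$ be independent $N\times N$ GUE matrices. For every integer
$q\ge2$ there is a constant $C_q$ such that the following holds on an event of
probability at least $1-C_qN^{1-q}$.
\begin{enumerate}[(i)]
\item For every $U\in U(N)$, equation~(\ref{eq:pulses}) has a positive solution
with $m=2\lceil N^2/2\rceil$.
\item Every nonscalar $U\in U(N)$ is a product of $N^2$ alternating pulses and
is, up to a phase, a product of $N^2-1$ alternating pulses. The durations are
positive, and the first pulse is $A$ or $B$.
\end{enumerate}
In particular, the order of generation of $PU(N)$ is $N^2-1$, and for $N$ even
that of $U(N)$ is $N^2$.
\end{theorem}

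\begin{proof}
We may assume that $N$ is large in terms of $q$. Write $A=U_1D_1U_1^*$ and
$B=U_2D_2U_2^*$, with $D_1,D_2$ diagonal and $U_1,U_2$ independent and Haar
distributed. Almost surely, the two tori are simultaneously conjugate to $T$
and $WTW^*$, where $W=U_1^*U_2$ is Haar distributed. We
check~(\ref{eq:flat}) with $n=\lfloor N/(100q)\rfloor$.

Two distinct columns of $W$ have the law obtained by applying the Gram--Schmidt
process to independent standard complex Gaussian vectors $z$ and $z'$. In this
representation, for $k\ne1$,
\[
\langle a^1,a^k\rangle\ \ge\
\frac{\sum_j|z_j||z_j'|-\bigl|\sum_j\overline{z_j}z_j'\bigr|}{\|z\|\,\|z'\|}.
\]
The variables $|z_j||z_j'|$, $\overline{z_j}z_j'$, $|z_j|^2$ and $|z_j'|^2$
have means $\pi/4$, $0$, $1$ and $1$, and they have exponential tails. Since
$\pi/4>1/2$, Chernoff's bound shows that the first part of~(\ref{eq:flat})
fails with probability exponentially small in $N$.

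If the second part fails in row $j$, then
$\sum_{k\le q}|W_{jk}|^2\le\beta:=q4^q/n^2$. This sum has the beta distribution
with parameters $q$ and $N-q$, whose density at $x$ is at most $N^qx^{q-1}$.
The probability that some row fails is thus at most $N(N\beta)^q=O(N^{1-q})$.

When~(\ref{eq:flat}) holds, Lemma~\ref{lem:cover} gives $w\le0.12\,N^2$, which
implies~(\ref{eq:condU}). The images of the two tori in $PU(N)$ obey the same
bound. The laws of $(-iA,-iB)$ and of its image in the Lie algebra of $PU(N)$
have densities. We conclude by applying Corollary~\ref{cor:generic} to $U(N)$
and to $PU(N)$.
\end{proof}

The proof uses only that $A$ and $B$ are independent and have unitarily
invariant densities.

\subsection{Compact simple groups}

Let $G$ be simple, with Coxeter number $h$, so that $d=r(h+1)$. The next
construction is modelled on the rectangular interferometer of~\cite{Clements}
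and on the absorption of phases in~\cite{BW}. We use two classical facts.

First, split the simple roots of a maximal torus $T$ into two sets $\Delta_1$
and $\Delta_2$, each made of mutually orthogonal roots. This is possible since
the Dynkin diagram is a tree. Let $\sigma_k$ be the product of the reflections
in the roots of $\Delta_k$. Then both alternating products of $\sigma_1$ and
$\sigma_2$ with $h$ factors are reduced expressions of the longest element of
the Weyl group~\cite[Ch.~V, \S6, Exercise~2]{Bourbaki}.

Second, let $G_\alpha$ be the connected three-dimensional subgroup attached to
the root $\alpha$. If the reflections in the simple roots
$\alpha_1,\ldots,\alpha_l$ form a reduced expression of the longest element,
then $G=(TG_{\alpha_1})\cdots(TG_{\alpha_l})$. This is the surjectivity of the
Bott--Samelson map~\cite{BS,Hansen}.

\begin{lemma}\label{lem:coxeter}
A compact simple group of rank at least $2$ has two maximal tori with covering
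number at most $h+2$.
\end{lemma}

\begin{proof}
For distinct $\alpha,\beta\in\Delta_k$, neither of $\alpha\pm\beta$ is a root,
so $G_\alpha$ and $G_\beta$ commute. Let $Z_k\subset T$ be the subtorus with
Lie algebra $\bigcap_{\alpha\in\Delta_k}\ker\alpha$. It commutes with these
groups, and $T=Z_1Z_2$ because the simple roots are a basis of $\ft^*$. Choose
a circle $C_\alpha\subset G_\alpha$ tangent to the real root plane of $\alpha$.
Then
\[
T^{(k)}=Z_k\prod_{\alpha\in\Delta_k}C_\alpha,\qquad k=1,2,
\]
are tori of dimension $r$. The Euler decomposition
$G_\alpha=(G_\alpha\cap T)C_\alpha(G_\alpha\cap T)$ gives
$T\prod_{\alpha\in\Delta_k}G_\alpha\subset TT^{(k)}T$. By the two facts above,
\[
G=T\,T^{(1)}\,T\,T^{(2)}\,T\cdots T
\]
with $h$ factors $T^{(k)}$. The inner copies of $T$ can be dropped, since
$T^{(1)}Z_1Z_2T^{(2)}=T^{(1)}T^{(2)}$, and likewise in the opposite order. Each
outer copy adds one factor, since $TT^{(1)}=Z_2T^{(1)}\subset T^{(2)}T^{(1)}$,
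and similarly at the right end. The same argument applies with the indices $1$
and $2$ exchanged.
\end{proof}

\begin{theorem}\label{thm:simple}
Let $G$ be a compact connected simple Lie group of rank at least $19$, or let
$G=U(N)$ with $N\ge20$. There is a nonempty open subset of $\fg\times\fg$ in
which almost every pair has properties (i) and (ii) of
Corollary~\ref{cor:generic}. If $d$ is even, $G$ also has two circle subgroups
$C$ and $C'$ such that $G=CC'CC'\cdots$ with $d$ factors.
\end{theorem}

\begin{proof}
Take the tori of Lemma~\ref{lem:coxeter}. For $U(N)$, take those of $SU(N)$,
where $h=N$, and multiply them by the centre. By Lemma~\ref{lem:start}, every
$g$ is the product of a submersive word of length $2h+3$, beginning with either
torus; we append identity letters if the word is shorter. The implicit function
theorem and the compactness of $G$ then give
\[
w\bigl(aT^{(1)}a^{-1},\,bT^{(2)}b^{-1}\bigr)\le2h+3
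\]
for all $a,b$ near the identity. The pairs of regular elements tangent to such
tori fill a nonempty open set, because $(a,H)\mapsto\Ad(a)H$ is a submersion of
$G\times\ft$ into $\fg$ wherever $H$ is regular.

We verify~(\ref{eq:cond}) for the admissible pairs in this set. A simple group
of rank at least $19$ is classical. For type $A_r$ we have $h=r+1$ and
$\nu\le2r$. For $B_r$ and $C_r$ we have $h=2r$ and, in the usual coordinates,
$\nu\le4r-2$. For $D_r$ we have $h=2r-2$ and $\nu\le4r-4$. In all cases
$\nu\le2h$ and $h\ge r+1$, so
\[
d-(4w+3r+4\nu)\ge(r-16)h-2r-12\ge r-9>0 .
\]
For $U(N)$, we have $4w+3r+4\nu\le19N+4\le N^2$. Corollary~\ref{cor:generic}
now applies. The last assertion follows from Theorem~\ref{thm:open}, since the
generators of circle subgroups are dense in $\fg$.
\end{proof}

For instance, the least order of generation of $SO(n)$ by two one-parameter
subgroups is $n(n-1)/2$ for all $n\ge38$ with $n\not\equiv2\pmod 4$. For the
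remaining $n\ge38$, this number of factors realizes every rotation except
possibly $-I$.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

In this section $(X,Y)$ is admissible. The {\em defect} of a word of length $m$
is $\delta(s)=m-\dim V(s)$. In view of Theorem~\ref{thm:lift}, we need a word
of length $d$ with product $g$ and defect zero. Starting from a short word, we
insert two letters at a time without changing the product. At first each
insertion raises $\dim V$ by at least three, until the defect is zero. After
that each insertion raises it by two, until the length is $d$. Building rank
step by step goes back to Krener~\cite{Krener}, but in his argument the product
is free to move.

We begin with two lemmas on the position of the tori. Both remain true with $X$
and $Y$ exchanged.

\begin{lemma}\label{lem:span}
\begin{enumerate}[(a)]
\item $\ft_X\cap\ft_Y=\fz$.
\item The vectors $\Ad(t)Y$, $t\in T_X$, span a space containing
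$\ft_X^\perp$.
\item If $\Sigma\subset T_X$ is a nonempty submanifold of codimension at most
$2$, the vectors $\Ad(t)Y$, $t\in\Sigma$, span a space of codimension at most
$r+2\nu$ in $\fg$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $H\in\ft_X$ we have
\[
\Ad(e^H)Y=Y_0+\sum_\alpha e^{i\alpha(H)}Y_\alpha ,
\]
where $Y_0\in\ft_X$ and, by (A2), every root component $Y_\alpha$ is nonzero.
If $[H,Y]=0$ then all roots vanish on $H$, which gives (a). Part (b) follows
from the linear independence of distinct characters.

For (c), lift a piece of $\Sigma$ to $\ft_X$ and use the coordinates in the
definition of $\nu$. After at most two coordinates are discarded, the
projection of this piece onto the remaining ones contains an open set. At least
$d-r-2\nu$ roots involve only the remaining coordinates, and the corresponding
functions $e^{i\alpha}$ are linearly independent on $\Sigma$. Hence the complex
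span of the vectors in question has dimension at least $d-r-2\nu$. These
vectors are real, so their real span has the same dimension.
\end{proof}

Let $\pi$ be the orthogonal projection onto $\ft_X^\perp$ and let
$S=\pi(\ft_Y)$. We call $t\in T_X$ {\em separating} if $S\cap\Ad(t)S=0$.
Separating elements of $T_Y$ are defined symmetrically.

\begin{lemma}\label{lem:sep}
The separating elements form an open dense subset of $T_X$. If $t$ is
separating and $\eta+\xi+\Ad(t)\eta'=0$ with $\xi\in\ft_X$ and
$\eta,\eta'\in\ft_Y$, then $\xi$, $\eta$ and $\eta'$ belong to $\fz$.
\end{lemma}

\begin{proof}
Applying $\pi$ to the relation gives $\pi\eta=-\Ad(t)\pi\eta'$, so
$\pi\eta=\pi\eta'=0$. The second assertion then follows from
Lemma~\ref{lem:span}(a).

Let $x_1,\ldots,x_k$ be a basis of $S$. An element $t$ is separating if and
only if
\begin{equation}\label{eq:wedge}
x_1\wedge\cdots\wedge x_k\wedge\Ad(t)x_1\wedge\cdots\wedge\Ad(t)x_k\ne0 .
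\end{equation}
The left side is analytic on the connected manifold $T_X$, so it is enough to
find one such $t$.

The operator $D=-i\ad X$ on $\fg_\C$ is Hermitian, with kernel $(\ft_X)_\C$.
Let $\fn^+$ and $\fn^-$ be the sums of its eigenspaces for positive and for
negative eigenvalues. We claim that $S_\C\cap\fn^\pm=0$. Let
$\eta\in(\ft_Y)_\C$ with $\pi\eta\in\fn^\pm$. Take an orthonormal basis adapted
to the root decomposition of $T_X$, ordered by the eigenvalues of $D$. In this
basis $\ad(\eta-\pi\eta)$ is diagonal and $\ad(\pi\eta)$ is strictly
triangular. Their sum $\ad\eta$ is normal, being a complex combination of
commuting skew-Hermitian maps. A normal triangular matrix is diagonal, so
$\ad(\pi\eta)=0$. Thus $D\pi\eta=0$ and $\pi\eta=0$, as claimed.

Consequently there is a constant $C$ such that the components $x^\pm\in\fn^\pm$
of any nonzero $x\in S_\C$ satisfy $C^{-1}\le\|x^+\|/\|x^-\|\le C$. For large
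$\rho>0$, the map $e^{\rho D}$ multiplies this ratio by more than $C^2$, so
$S_\C\cap e^{\rho D}S_\C=0$. Replace $\Ad(t)$ in~(\ref{eq:wedge}) by
$e^{z\ad X}$. We obtain an entire function of $z$ which is nonzero at
$z=-i\rho$. It is therefore nonzero at some real $z$, and $t=e^{zX}$ is
separating.
\end{proof}

We now describe the insertion. For a word $s$ of length $m$, an index
$1\le j\le m$ and $t\in T_j$, put
\[
y_j(t)=\Ad(p_jt)X_{j+1}.
\]

\begin{lemma}\label{lem:insert}
Let $s$ be a submersive word of length $m$. Let $c\in\R^m$, possibly zero,
satisfy $\sum_k c_kv_k=0$, and put $u_j=\sum_{k>j}c_kv_k$. There is a linear
map $L:\fg\to\fg$ with the following property. For every $j\le m$ and every
$t\in T_j$ there is a submersive word $\tilde s$ of length $m+2$ with
$P(\tilde s)=P(s)$, $\tilde s_j=t$ and
\begin{equation}\label{eq:gain}
\dim V(\tilde s)\ge\dim\Bigl(V(s)+\spn\bigl\{y,\ [y,v_j],\ Ly+[y,u_j]\bigr\}\Bigr),
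\qquad y=y_j(t).
\end{equation}
\end{lemma}

\begin{proof}
Since $s$ is submersive, there are linear maps $R_k:\fg\to\ft_k$ with
$\sum_k\Ad(p_k)R_kx=x$ for all $x\in\fg$. Let $s(x)$ be the word with letters
$s_k(x)=e^{R_kx}s_k$, and let $v_k(x)$ be its vectors. Then
\[
P(s(x))=\bigl(I+x+O(\|x\|^2)\bigr)P(s).
\]
We define $L$ by
\[
\sum_kc_kv_k(x)=-Lx+O(\|x\|^2).
\]
It does not depend on $j$ or $t$.

Fix $j$ and $t$, and let $y(x)$ be the vector $y_j(t)$ of the word $s(x)$.
Replace the $j$th letter of $s(x)$ by the three letters
\[
t,\qquad e^{\varepsilon X_{j+1}},\qquad t^{-1}s_j(x).
\]
The resulting word has product $e^{\varepsilon y(x)}P(s(x))$, and its vectors
are
\[
v_1(x),\ldots,v_j(x),\quad y(x),\quad
e^{\varepsilon\ad y(x)}v_j(x),\ldots,e^{\varepsilon\ad y(x)}v_m(x).
\]
By the implicit function theorem, the equation
$e^{\varepsilon y(x)}P(s(x))=P(s)$ has a smooth solution
$x=-\varepsilon y+O(\varepsilon^2)$. Let $\tilde s$ be the corresponding word.
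At $\varepsilon=0$ its spaces $\fc_k$ include those of $s$, so it is submersive
for small $\varepsilon$.

For $\varepsilon\ne0$, the space $V(\tilde s)$ contains vectors which tend to
$v_1,\ldots,v_m$ and to $y$ as $\varepsilon\to0$. It also contains
\[
\frac1\varepsilon\Bigl(e^{\varepsilon\ad y(x)}v_j(x)-v_j(x)\Bigr)
\quad\mbox{and}\quad
\frac1\varepsilon\Bigl(\sum_{k\le j}c_kv_k(x)+
\sum_{k>j}c_ke^{\varepsilon\ad y(x)}v_k(x)\Bigr),
\]
which tend to $[y,v_j]$ and to $Ly+[y,u_j]$. Rank is lower semicontinuous,
so~(\ref{eq:gain}) holds for small $\varepsilon\ne0$.
\end{proof}

We call an index $j$ {\em free} for $s$ if $y_j(t)$ and $[y_j(t),v_j]$ are
linearly independent modulo $V(s)$ for some $t\in T_j$. By analyticity, they
are then independent for all $t$ in an open dense set.

\begin{lemma}\label{lem:free}
Let $s$ be a word of length $m\ge3$, and let $k=d-\dim V(s)$.
\begin{enumerate}[(a)]
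\item If $k\ge r+2$, every index is free.
\item If $k\ge3$, one of the indices $2$ and $3$ is free.
\item If $k=2$ and $s_l$ is separating for some $1<l<m$, some index is free.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Lambda=V(s)^\perp$. Since $v_1$ and $v_2$ are conjugate to $X$ and $Y$,
condition (A4) gives $\Lambda\cap\fz=0$.

Suppose that $j$ is not free. For $\lambda\in\Lambda$ and $\theta\in\R$, put
$f_\lambda(\theta)=\langle\lambda,y_j(e^{\theta X_j})\rangle$. The derivative
of $y_j(e^{\theta X_j})$ is $[v_j,y_j(e^{\theta X_j})]$, and these two vectors
are dependent modulo $V(s)$. Hence the Wronskian of any two functions
$f_\lambda$ vanishes identically. The functions are analytic, so they span a
space of dimension at most one. If $f_\lambda=0$, then by density $\lambda$ is
orthogonal to $y_j(t)$ for all $t\in T_j$, and Lemma~\ref{lem:span}(b) gives
$\lambda\in\fc_j$. We have shown that
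\begin{equation}\label{eq:notfree}
\dim(\Lambda\cap\fc_j)\ge k-1\qquad\mbox{if $j$ is not free.}
\end{equation}

Part (a) follows because $\dim\fc_j=r$. If neither $2$ nor $3$ is free, then
$\Lambda\cap\fc_2\cap\fc_3$ has dimension at least $k-2$. But
$\fc_2\cap\fc_3=\Ad(p_3)(\ft_Y\cap\ft_X)=\fz$, so $k\le2$. This proves (b).

For (c), suppose that no index is free. By~(\ref{eq:notfree}), the plane
$\Lambda$ contains a nonzero vector of each of $\fc_{l-1}$, $\fc_l$ and
$\fc_{l+1}$. These three vectors satisfy a nontrivial linear relation. The map
$\Ad(p_l^{-1})$ sends the three spaces to $\ft_{l+1}$, $\ft_l$ and
$\Ad(s_l)\ft_{l+1}$. By Lemma~\ref{lem:sep}, each term of the relation lies in
$\fz$. This contradicts $\Lambda\cap\fz=0$.
\end{proof}

The next lemma is the central step. It shows that, while $V(s)$ is small, the
defect can be lowered unless the two end vectors are dependent.

\begin{lemma}\label{lem:defect}
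Let $s$ be a submersive word of length $m\ge3$ with $\delta(s)>0$. Suppose that
$v_1$ and $v_m$ are linearly independent and that
\[
\dim V(s)+3r+4\nu<d .
\]
Then there is a submersive word $\tilde s$ of length $m+2$ with
$P(\tilde s)=P(s)$ and $\delta(\tilde s)<\delta(s)$.
\end{lemma}

\begin{proof}
Write $V=V(s)$. Choose $c\ne0$ with $\sum_kc_kv_k=0$, and let $u_j$ and $L$ be
as in Lemma~\ref{lem:insert}. It is enough to find $j$ and $t$ for which the
three vectors in~(\ref{eq:gain}) are independent modulo $V$. Suppose that there
are none.

Fix $j$. The codimension of $V$ is at least $r+2$, so $j$ is free by
Lemma~\ref{lem:free}(a). On a nonempty open subset of $T_j$ there are then
unique smooth real functions $\phi$ and $\gamma$ such that
\[
Ly+[y,u_j]-\phi(t)\,y-\gamma(t)\,[y,v_j]\in V,\qquad y=y_j(t).
\]
Near a point where the derivative of $(\phi,\gamma)$ has its largest rank, that
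rank is constant. So $(\phi,\gamma)$ takes a constant value $(\phi_j,\gamma_j)$
on a submanifold $\Sigma_j$ of codimension at most $2$. Let $M_j$ be the span
of $y_j(\Sigma_j)$. By Lemma~\ref{lem:span}(c), $M_j$ has codimension at most
$r+2\nu$, and the linear map
\[
Q_j=L-\phi_jI-\ad(u_j-\gamma_jv_j)
\]
sends $M_j$ into $V$.

We now eliminate $L$ by comparing neighboring indices. For $1\le j<m$,
\[
Q_{j+1}-Q_j=(\phi_j-\phi_{j+1})I+\ad z_j,\qquad
z_j=-\gamma_jv_j+(c_{j+1}+\gamma_{j+1})v_{j+1}.
\]
This map sends $M_j\cap M_{j+1}$ into $V$, so its rank is at most
$\dim V+2r+4\nu$, which is less than $d-r$. Since $\ad z_j$ is skew-symmetric,
the map would be invertible if $\phi_j\ne\phi_{j+1}$. Hence
$\phi_j=\phi_{j+1}$, and $z_j$ is not regular. But
\[
z_j=\Ad(p_{j+1})\bigl(-\gamma_jX_j+(c_{j+1}+\gamma_{j+1})X_{j+1}\bigr),
\]
and (A3) gives $\gamma_j=0$ and $c_{j+1}=-\gamma_{j+1}$ for all $1\le j<m$.

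It follows that $c_2=\cdots=c_{m-1}=0$. Then $c_1v_1+c_mv_m=0$, and so $c=0$.
This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first choose the starting word. We have $v_{j+1}=y_j(s_j)$, and by
Lemma~\ref{lem:span}(b) the vectors $y_j(t)$ span a space of dimension at least
$d-r>w$. Choosing the letters one after another, we obtain a word of length $w$
with defect zero. There are also submersive words of length $w$, by
Lemma~\ref{lem:start}. Each of the two properties holds off the zero set of a
nonzero analytic function on $T_1\times\cdots\times T_w$, so some word $a$ has
both. Apply Lemma~\ref{lem:start} to $a$, and append an identity letter if $d$
is even. We obtain a submersive word with product $g$ whose first $w$ vectors
are independent. Its length is $2w-1$ or $2w$ and has the parity of $d$, and
its defect is at most $w$.

All words considered from now on have product $g$ and length $m\equiv d\pmod2$.
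By~(\ref{eq:ends}) and the hypothesis on $g$, their end vectors $v_1$ and $v_m$
are independent. We apply Lemma~\ref{lem:defect} as long as the defect is
positive, which happens at most $w$ times. Before each application the length
is at most $4w-2$, so~(\ref{eq:cond}) gives the inequality required by the
lemma. We arrive at a submersive word of defect zero and of length
$m\le4w\le d-4$.

Suppose that $s$ is submersive, with defect zero and length $m\le d-4$. By
Lemma~\ref{lem:free}(b), some $j\in\{2,3\}$ is free. By Lemma~\ref{lem:sep}, we
can choose a separating $t\in T_j$ for which $y_j(t)$ and $[y_j(t),v_j]$ are
independent modulo $V(s)$. Lemma~\ref{lem:insert}, with $c=0$, gives a
submersive word of length $m+2$ and defect zero whose $j$th letter is
separating. Repeating this step, we reach a submersive word of length $d-2$ and
defect zero with a separating letter in position $2$ or $3$.

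One more insertion, at an index given by Lemma~\ref{lem:free}(c), produces a
word $s$ of length $d$ with $P(s)=g$ and $V(s)=\fg$. Theorem~\ref{thm:lift}
completes the proof.
\end{proof}

\section{Conclusion}

The lower bound $\dim G$ on the number of alternating pulses is attained by
most pairs of large random Hamiltonians. Up to the central elements in odd
dimension, it is also attained by a set of pairs of positive measure in all but
finitely many compact simple groups. The realizations are exact and all
durations are positive. Several questions are left open.

The first concerns small rank. The threshold $19$ comes
from~(\ref{eq:cond}) and from our estimate of $w$, and we have not optimized
it. Our theorems do not cover $U(4)$, which describes two qubits, or the
exceptional groups. In rank one the optimal pairs have measure zero~\cite{Low},
and it would be interesting to know whether this is the only such case.

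Second, when $d$ is odd we use $d+1$ factors for the nontrivial central
elements. If such an element is a product of $d$ alternating factors, the first
and the last can be merged by conjugation, and only $d-1$ parameters remain.
This suggests that the extra factor is needed for almost every pair, but we
have not proved it.

Third, Kronecker's theorem gives no estimate of the durations.
Theorem~\ref{thm:open} shows that, for $d$ even, they can be bounded uniformly
in the target, but the dependence of the bound on $N$ is unknown. Our results
assert the existence of solutions, and do not address the convergence of the
algorithms in~\cite{HA,KLM}.

Finally, a sum of commuting local terms on $n$ qubits, as in~\cite{FGG},
generates a torus whose dimension is only polynomial in $n$.
Theorem~\ref{thm:lift} applies to such tori, while Lemma~\ref{lem:span} does
not. This leads to the following problem.

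\medskip
\noindent{\em For large $n$, are there two Hamiltonians on $n$ qubits, each a
sum of commuting two-qubit terms, for which the order of generation of
$PU(2^n)$ is $4^n-1$?}

\end{document}
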